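\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\bits}{\{0,1\}^*}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\FST}{\mathsf{FST}}
\newcommand{\TFST}{\mathsf{2FST}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\LIN}{\mathrm{LIN}}
\newcommand{\ESPACE}{\mathrm{ESPACE}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\ATIME}{\mathrm{ATIME}}
\newcommand{\name}[1]{\langle #1\rangle}
\newcommand{\tab}{\mathrm{tab}}
\newcommand{\nxt}{\mathrm{next}}

\begin{document}

\title{Encodings that Make Logarithmic Space Finite-State}
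\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One model of computation simulates another if it computes all functions of the other after an injective change of representation. Endrullis, Grabmayer and Hendriks showed that in this sense finite automata simulate every countable class of decision problems. Their encodings store the answers. For functions this is not enough, because the output has to be encoded as well.

We ask which models can be simulated by finite-state transducers. Our main result has three parts. Under a single encoding of binary words, computable in polylogarithmic space, every logspace function becomes polyregular. Two-way transducers simulate every countable locally finite model, for instance all computable functions that do not increase length. A finitely generated model is simulated by polyregular functions if and only if its word problem is decidable in space $2^{O(n)}$, and there is an analogous criterion for two-way transducers.

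We also prove that one-way transducers fail, under every encoding, on a model consisting of three involutions with finite orbits. Thus, up to encodings, one-way transducers are strictly weaker than two-way transducers, these are strictly weaker than polyregular functions, and polyregular functions are exactly as powerful as logarithmic space.
\end{abstract}

\section{Introduction}

A machine that works on words computes a function $f : X \to X$ only relative to an \emph{encoding}, an injective map $\rho : X \to \bits$. What it really computes is a word function $T$ with
\[
  T \circ \rho = \rho \circ f .
\]
Boker and Dershowitz~\cite{BD} made this the basis for comparing models of computation. A model $\N$ \emph{simulates} a model $\M$, written $\M \lesssim \N$, if there is one encoding under which every function of $\M$ is computed by a function of $\N$. The encoding is arbitrary, so a separation cannot be blamed on a poor choice of representation. They proved that the recursive functions simulate no larger class of total functions, and that the primitive recursive functions do not simulate the recursive ones.

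Weak models behave differently. Endrullis, Grabmayer and Hendriks~\cite{EGH} proved that finite automata simulate every countable class of decision problems, even via a bijective encoding. They raised the question whether such anomalies are confined to decision problems, and gave one further example: two-way transducers simulate the computable functions that return either their input or one of finitely many words. They also showed that these simulations need a noncomputable encoding, already for the decidable sets.

The idea behind their construction is to write answers into the code. For general functions this leads to a regress. The code of $x$ should contain the code of $f(x)$, which should contain the code of $g(f(x))$, and so on. Furthermore, whenever $f(x) = g(y)$, two transducers reading different codes must print the same word. Several questions are therefore left open:
\begin{enumerate}[(1)]
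  \item Does the anomaly extend to large classes of functions, such as all computable functions that do not increase length?
  \item Can a finite-state model simulate a standard complexity class of functions? Can the encoding then be computed efficiently?
  \item Which separations between transducer models survive every encoding?
\end{enumerate}
All three are instances of one problem:
\begin{quote}
  \textit{Which models of computation can be simulated by finite-state transducers?}
\end{quote}

We consider sequential (one-way) transducers $\FST$, two-way transducers $\TFST$, and pebble transducers, whose functions form the class $\Poly$ of polyregular functions~\cite{Boj}. Under all of these, preimages of regular languages are regular. In particular, they decide only regular languages.

A model is \emph{locally finite} if finitely many of its functions generate only finitely many elements from a finite set. It is \emph{finitely generated} if it has finitely many functions and these generate the whole domain from a finite set. In the latter case its \emph{word problem} asks whether two terms denote the same element.

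\begin{maintheorem*}\leavevmode
\begin{enumerate}[(i)]
  \item There is an encoding of binary words under which every logspace function is polyregular. The encoding is computable in polylogarithmic space, and a sequential transducer inverts it.
  \item Two-way transducers simulate every countable locally finite model.
  \item A finitely generated model is simulated by $\Poly$ if and only if its word problem is in $\ESPACE = \DSPACE(2^{O(n)})$. It is simulated by $\TFST$ if and only if its word problem is decided by $O(n)$ iterations of a two-way transducer.
\end{enumerate}
\end{maintheorem*}

The three parts are Theorems~\ref{thm:logspace}, \ref{thm:locfin} and~\ref{thm:fg}. The last class in~(iii) lies between alternating linear time and deterministic linear space.

In~(i) the transducer for $f$ produces the complete code of $f(x)$, so transducers can be chained indefinitely without encoding again. Part~(ii) contains all countable decision models and the example of~\cite{EGH}, and it assumes nothing about computability. Part~(iii) says that, for finitely generated models, the cost of deciding equality is the only obstruction.

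Part~(ii) is false for one-way transducers (Theorem~\ref{thm:oneway}). Writing $\FL$ for the logspace functions, $\prec$ for strict simulation and $\sim$ for mutual simulation, we obtain
\[
  \FST \;\prec\; \TFST \;\prec\; \Poly \;\sim\; \FL .
\]
In contrast with~\cite{EGH}, our encodings are not bijective. Proposition~\ref{prop:limits} shows that in~(i) and~(ii) this is unavoidable.

\subsection*{Further Related Work}

Presentations of groups by synchronous transducers are studied under the name of Cayley automatic groups~\cite{KKM}. The papers~\cite{BEK,KB} allow arbitrary sets of normal forms, as we do, and construct such presentations for particular groups and several kinds of machines.

Our proofs use a number of known ideas. Register machines whose instructions are automatic functions or transductions are studied in~\cite{GJLSS}, following Hartmanis and Simon~\cite{HS}. Lemma~\ref{lem:lin} is a linear-time analogue of the simulations of polynomial space found there. Lemma~\ref{lem:space} combines Savitch's recursion with Barrington's commutators~\cite{Bar}, as in the characterizations of polynomial space in~\cite{CF,HLSVW}. The reduction of countably many functions to two goes back to Sierpi\'nski~\cite{Sie}. The count that ends the proof of Theorem~\ref{thm:oneway} is in the spirit of the proof that cubic graphs have unbounded twin-width~\cite{BGKTW}.

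Running overlapping copies of a slow algorithm is a familiar technique in dynamic complexity~\cite{DMSVZ}. There the copies are started on past inputs, so the stored data depend on the history of updates. An encoding cannot depend on the history. Our key construction, Lemma~\ref{lem:key}, achieves this independence by running the copies on all possible future inputs.

\section{Preliminaries}

A \emph{model} is a pair $(X,F)$ where $F$ is a set of functions $X \to X$. It is \emph{countable} if $X$ and $F$ are. We write $(X,F) \lesssim (Y,G)$ if there is an injection $\rho : X \to Y$ such that for every $f \in F$ some $g \in G$ satisfies $g \circ \rho = \rho \circ f$. This relation is transitive. We work with total functions. Allowing partial ones in the simulating classes below would change nothing, since they extend to total functions of the same kind.

A model with finitely many functions is written as an \emph{action} of a finite alphabet $A$ on $X$. The letter $a$ maps $x$ to $xa$, and $x(ua) = (xu)a$ for $u \in A^*$. If a finite set $G \subseteq X$ generates $X$, a \emph{term} is a word $gu$ with $g \in G$ and $u \in A^*$. The word problem consists of the words $t \# t'$ where $t,t'$ are terms with the same value.

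A \emph{sequential transducer} is a deterministic finite automaton that prints a word on every transition, and a final word depending on the last state. A \emph{two-way transducer} is deterministic and may move its head in both directions. A \emph{pebble transducer} has a stack of heads of bounded height, of which only the topmost moves. A function is in $\FL$ if a Turing machine with read-only input and write-only output computes it in logarithmic space. We have
\[
  \FST \subseteq \TFST \subseteq \Poly \subseteq \FL .
\]
Each class also denotes the model formed by its functions on $\bits$. We use larger alphabets freely, since letters can be replaced by binary blocks of fixed length. Tuples and lists are written with fresh separator symbols. Logarithms are to base~$2$.

From now on $\N$ stands for $\TFST$ or $\Poly$. We use the following facts.
\begin{enumerate}[(F1)]
  \item $\N$ is closed under composition~\cite{CJ,EM,Boj}. It is also closed under concatenating the outputs of two functions, under case distinction on a regular language, and under applying a function to every entry of a list. These three properties are immediate from the machines. In particular, finitely many values of a function in $\N$ can be changed at will.
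  \item Preimages of regular languages under polyregular functions are effectively regular~\cite{Boj}.
  \item Every function in $\TFST$ is computed by a \emph{reversible} two-way transducer, in which each configuration has at most one successor and at most one predecessor~\cite{DFJL}.
  \item By two nested loops, a pebble transducer can attach a copy of a given word to every entry of a list. It can also \emph{square} a list $w_1,\dots,w_k$, that is, list all words $w_iw_j$ in the lexicographic order of $(i,j)$.
  \item If $g_1,\dots,g_t$ come from a fixed finite subset of $\FL$, then $g_t(\cdots g_1(w)\cdots)$ is computable in space $2^{O(t)} \log(|w|+2)$. Indeed, intermediate results have length $(|w|+2)^{2^{O(t)}}$, and their letters can be recomputed on demand.
\end{enumerate}

We write $\ATIME(n)$ for the languages decided by alternating multitape Turing machines in time $O(n)$, see~\cite{CKS}.

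\section{Main Results}\label{sec:main}

The proof has two stages. We first determine what transducers can compute when they are applied repeatedly (Lemmas~\ref{lem:lin} and~\ref{lem:space}). We then show that a change of encoding replaces the repetitions by a single application (Lemma~\ref{lem:key}). All three parts of the Main Theorem follow from this.

\begin{definition}
An \emph{$\N$-program} has one register, which holds a word, and finitely many labelled instructions. An instruction applies a function from $\N$ to the register, or branches on membership of the register in a regular language, or halts. Executing an instruction takes one \emph{round}. The class $\LIN$ consists of the languages decided by a $\TFST$-program in $O(n)$ rounds.
\end{definition}

A \emph{configuration} of a program is a label followed by the content of the register. The \emph{step function} $\Psi$ performs one round and fixes halting configurations. By~(F1) it belongs to $\N$, so running a program amounts to iterating one transducer. Three routines will be used throughout.

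\emph{Parallel execution.} A program can be run on one component of every entry of a list, leaving the other components untouched. Prefix these components with the initial label, and apply $\Psi$ to all of them until every label is halting. The number of rounds is linear in the largest number that a single entry needs.

\emph{Enumeration.} Given a word $p$ and $1^t$, we can list all pairs $(p,u)$ with $u \in A^*$ and $|u| \le t$ in $O(t)$ rounds. Start with $(p,\varepsilon,1^t)$. Repeatedly replace each entry $(p,u,1^{k+1})$ by $(p,u,\varepsilon)$ followed by the entries $(p,ua,1^k)$ for $a \in A$. This gives lexicographic order. For length-lexicographic order, first build the entries $(p,\varepsilon,1^k)$ for $k = 0,\dots,t$, and omit $(p,u,\varepsilon)$ from the replacement.

\emph{Comparison.} Two words of length at most $2^t$ can be tested for equality in $O(t)$ rounds. Replace the pair by two pairs, one formed by the letters in odd positions and one by those in even positions. Repeat this on all pairs until every word has length at most one. Equality is then a regular condition.

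\begin{lemma}\label{lem:lin}
$\DSPACE(\sqrt n) \subseteq \ATIME(n) \subseteq \LIN \subseteq \DSPACE(n)$.
\end{lemma}

\begin{proof}
The first inclusion is Savitch's recursion in its alternating form~\cite{CKS}. Guess the middle configuration of the computation and choose one half universally. There are $O(\sqrt n)$ halvings, each costing $O(\sqrt n)$ steps. Checking the single transition that remains takes time $O(n)$.

For the second inclusion, take an alternating machine all of whose branches halt in $O(n)$ steps. We write a configuration as the list of its tapes, with the state and head positions marked. Its successors are then computed by two-way transducers. The register holds a Boolean formula whose leaves are configurations or truth values. In one round, every halting configuration is replaced by its truth value, and every other configuration by the bracketed conjunction or disjunction of its successors. After $O(n)$ rounds we have a formula of depth $O(n)$ with constant leaves. Each further round evaluates its innermost gates.

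For the third inclusion, let a reversible transducer compute the step function $\Psi$. We have to read $\Psi^t(w)$, where $w$ is the initial configuration and $t = O(n)$. A pointer into $\Psi^j(w)$ is represented by the point of the run on $\Psi^{j-1}(w)$ at which the letter is printed. This consists of a transition, an offset in its output, and a pointer into $\Psi^{j-1}(w)$. The two ends of the word correspond to the two ends of the run. To move the pointer, we change the offset, or run the transducer forwards or backwards to the nearest printing transition. This requires only recursive moves of the pointer into $\Psi^{j-1}(w)$. Each level needs $O(1)$ bits, including its part of the recursion stack. The total space is $O(n)$.
\end{proof}

Polyregular programs are exponentially faster. The \emph{table} $\tab(x)$ of a word $x \in \bits$ is the list of the pairs $(p,x_p)$ for $p = 1,\dots,|x|$, with $p$ in binary.

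\begin{lemma}\label{lem:space}
For every deterministic Turing machine $D$ with read-only input there is a $\Poly$-program with the following property. Let $r \ge 1$ and $|x| < 2^{2^r}$. Suppose that $D$, started with input $x$ and with $v$ on its work tape, halts within space $2^r$. Then on input $(\tab(x),v,1^r)$ the program decides in $O(r)$ rounds whether $D$ accepts.
\end{lemma}

\begin{proof}
We record the position of the input head in binary inside the configuration. After increasing $r$ by a constant, the configurations are words of length $m = 2^r$ over a fixed alphabet $\Theta$. Let $C_0$ be the initial one. We may assume that there is a single accepting configuration $C_{\mathrm{acc}}$, which is a fixed word followed by blanks.

Let $\nxt : \Theta^m \to \Theta^m$ perform one step of $D$ on input $x$. It fixes halting configurations, ill-formed words, and configurations whose successor does not fit into $m$ letters. Choose a power of two $h = 2^{r+O(1)}$ with $2^h \ge |\Theta|^m$. Then $D$ accepts if and only if $\nxt^{2^h}(C_0) = C_{\mathrm{acc}}$.

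Given $\tab(x)$, $C$ and $C'$, we can decide $\nxt(C) = C'$ in $O(r)$ rounds. Attach the head position recorded in $C$ to every entry of $\tab(x)$, and find the scanned letter by parallel comparisons. From this letter and $C$ a two-way transducer produces $\nxt(C)$, which we compare with $C'$.

Every $5$-cycle $\sigma$ in the symmetric group $S_5$ is a commutator of two $5$-cycles~\cite{Bar}. For each $\sigma$ fix $5$-cycles $\sigma_1,\dots,\sigma_4$ with
\[
  \sigma = \sigma_1\sigma_2\sigma_3\sigma_4, \qquad \sigma_3 = \sigma_1^{-1}, \qquad \sigma_4 = \sigma_2^{-1}.
\]
We write $\sigma_{ij}$ for $(\sigma_i)_j$, and so on. Let $W_t(\sigma,C,C')$ be $\sigma$ if $\nxt^{2^t}(C) = C'$, and the identity otherwise. Then $W_{t+1}(\sigma,C,C')$ equals
\[
  \prod_{E \in \Theta^m} W_t(\sigma_1,C,E)\, W_t(\sigma_2,E,C')\, W_t(\sigma_3,C,E)\, W_t(\sigma_4,E,C') .
\]
Indeed, the factor for $E$ is $\sigma$ if $\nxt^{2^t}(C) = E$ and $\nxt^{2^t}(E) = C'$, and it is the identity otherwise. Only one $E$ satisfies the first condition.

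Fix $\sigma$ and unfold this equation $h$ times:
\begin{equation}\label{eq:product}
  W_h(\sigma,C_0,C_{\mathrm{acc}}) \;=\; \prod_{(E_1,i_1)\cdots(E_h,i_h)} W_0(\sigma_{i_1 \cdots i_h},C,C') .
\end{equation}
The product runs over $(\Theta^m \times \{1,2,3,4\})^h$ in lexicographic order. In each factor, $C$ is the last $E_j$ with $i_j$ even, or $C_0$ if there is none. Likewise, $C'$ is the last $E_j$ with $i_j$ odd, or $C_{\mathrm{acc}}$ if there is none.

The program lists $\Theta^m$ by squaring the list $\Theta$ a total of $r$ times. It finds $C_0$ and $C_{\mathrm{acc}}$ in this list by comparisons that ignore trailing blanks. It then lists the pairs $(E,i)$ and squares $\log h = O(r)$ times, which yields the index set of~\eqref{eq:product} in the right order. To each entry it attaches $\tab(x)$, $C_0$ and $C_{\mathrm{acc}}$. A two-way transducer extracts $C$, $C'$ and $\sigma_{i_1 \cdots i_h}$ from an entry. All factors are evaluated in parallel in $O(r)$ rounds, and a finite automaton multiplies them.
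\end{proof}

We turn to the second stage.

\begin{definition}
An action of $A$ on $X$ is \emph{$\N$-predictable} if there are an injective map $\nu$ from $X$ to words, a function $s : X \to \{1,2,\dots\}$, an integer $c \ge 1$ and an $\N$-program with the following properties. Here $\name{x} = (\nu(x),1^{s(x)})$ is the \emph{name} of $x$.
\begin{enumerate}[(a)]
  \item $s(xa) \le s(x) + c$ for all $x \in X$ and $a \in A$.
  \item For all $x \in X$ and $u \in A^*$, the program turns $(\name{x},u)$ into $\name{xu}$ within $c\,(s(x)+|u|)$ rounds.
\end{enumerate}
\end{definition}

So a single letter may cost about $s(x)$ rounds, but long words cost a bounded number of rounds per letter. The next lemma reduces the cost of every letter to one round.

To see the idea, suppose that $s$ is constant, and let $L$ be a number of the same order of magnitude. The \emph{job} of an element $z$ starts from $\name{z}$ and lists the names of all $zu$ with $|u| = L$. It needs $O(L)$ rounds. One transducer can perform any fixed number of rounds, so we can arrange that the job takes only $L$ steps.

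The code of $x$ holds, for every word $u$ with $|u| \le L$, the job of $xu$ after $L - |u|$ steps. To apply a letter $a$, we discard the jobs whose word does not begin with $a$, and advance the others by one step. What remains is the code of $xa$ without its jobs at distance $L$. But the job of $xa$ has just finished, and its output is exactly what is needed to start those. Every job is complete by the time its element becomes the current one. Thus nothing in the code records how that element was reached.

\begin{lemma}\label{lem:key}
Every $\N$-predictable action is simulated by $\N$. The encoding $\rho$ can be chosen so that a sequential transducer extracts $\name{x}$ from $\rho(x)$.
\end{lemma}

\begin{proof}
For $x \in X$ and $u \in A^*$ define
\[
  L(x) = \Bigl\lceil \frac{s(x)}{2c} \Bigr\rceil \ge 1, \qquad t(x,u) = L(xu) - |u| .
\]
If $t(x,u) \ge 0$, then~(a) gives $|u| \le (s(x) + c|u|)/(2c) + 1$. Hence
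\begin{equation}\label{eq:short}
  t(x,u) \ge 0 \implies |u| \le s(x) + 2 .
\end{equation}
The definition of $t$ also gives
\begin{equation}\label{eq:shift}
  t(xa,u) = t(x,au) + 1 .
\end{equation}

\emph{Jobs.} The job program has input $\name{z}$. Its output is $\name{z}$ followed by the list of all pairs $(u,\name{zu})$ with $t(z,u) = 0$, in lexicographic order of $u$. To compute this, it enumerates the words $u$ with $|u| \le s(z)+2$, computes all names $\name{zu}$ in parallel by~(b), and keeps the entries with $|u| = L(zu)$. By~\eqref{eq:short} no pair is missed. This takes at most $d\,s(z)$ rounds, for some integer constant~$d$.

Let $\Psi$ be the step function of the job program, and put $\Phi = \Psi^{2cd} \in \N$. Let $J_0(z)$ be the initial configuration on input $\name{z}$, and let $J_t(z) = \Phi^t(J_0(z))$. Since $2cd\,L(z) \ge d\,s(z)$, the configuration $J_{L(z)}(z)$ is halting and contains the output.

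\emph{The encoding.} Let $\rho(x)$ be the list of the entries
\[
  \bigl(u,\; J_{t(x,u)}(xu)\bigr) \qquad \text{for all $u \in A^*$ with $t(x,u) \ge 0$.}
\]
We call $u$ the \emph{address} of the entry. Entries are sorted by decreasing $t(x,u)$, and ties are broken by the lexicographic order of addresses. The list is finite by~\eqref{eq:short}. The entry with the empty address holds $J_{L(x)}(x)$, whose register begins with $\name{x}$. So a sequential transducer extracts $\name{x}$, and $\rho$ is injective.

\emph{The transducers.} For $a \in A$, let $T_a$ perform the following three operations.
\begin{enumerate}[(1)]
  \item Delete the entries whose address does not begin with $a$.
  \item Replace every remaining entry $(au,J)$ by $(u,\Phi(J))$.
  \item Find the entry with the empty address. For each pair $(u,\name{z})$ listed in its register, in order, append the entry $(u,J_0(z))$ to the whole list.
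\end{enumerate}
Operation~(1) is sequential, and~(2) is in $\N$ by~(F1). Operation~(3) takes two passes of a two-way transducer, since $J_0(z)$ is just $\name{z}$ preceded by a label. Hence $T_a \in \N$.

Let $y = xa$. We show that $T_a(\rho(x)) = \rho(y)$. By~\eqref{eq:shift}, the word $au$ is an address in $\rho(x)$ if and only if $t(y,u) \ge 1$. In that case~(2) turns its entry into $(u,J_{t(y,u)}(yu))$. The relative order of these entries is correct, since all values of $t$ increase by one and all addresses lose the same first letter. So~(1) and~(2) produce exactly the initial part of $\rho(y)$ on which $t(y,u) \ge 1$.

This part contains the entry $(\varepsilon,J_{L(y)}(y))$, because $L(y) \ge 1$. Its register lists the pairs $(u,\name{yu})$ with $t(y,u) = 0$ in lexicographic order. Therefore~(3) appends exactly the remaining part of $\rho(y)$.
\end{proof}

We now derive the three parts of the Main Theorem.

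\begin{theorem}\label{thm:logspace}
There is an encoding $\rho : \bits \to \bits$ such that for every $f \in \FL$ some $T \in \Poly$ satisfies $T \circ \rho = \rho \circ f$. The encoding is computable in space $\log^{O(1)} n$, and it has a left inverse in $\FST$.
\end{theorem}

\begin{proof}
Fix a standard enumeration $D_1,D_2,\dots$ of Turing machines with input and output tapes, in which every machine occurs infinitely often. Let $f_j(x)$ be the output of $D_j$ on $x$, provided that $D_j$ halts within space $j \log(|x|+2)$ and prints at most $(|x|+2)^j$ letters. Otherwise let $f_j(x) = \varepsilon$. Let $f_0$ be the identity. Every function in $\FL$ is some $f_j$. A universal machine, which detects loops by counting steps, computes $f_j(x)$ in space $(j+2)^{O(1)} \log(|x|+2)$.

Let the letters $a,b$ act on $Y = \bits \times \nat$ by
\[
  (x,i)\,a = (x,i+1), \qquad (x,i)\,b = (f_i(x),0) .
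\]
Then $(x,0)\,a^jb = (f_j(x),0)$. Put $\lambda(x) = \lceil \log\log(|x|+4) \rceil$ and
\[
  \nu(x,i) = (\tab(x),1^i), \qquad s(x,i) = \lambda(x) + i .
\]
We have $|f_i(x)| + 4 \le (|x|+4)^{2^i}$, and hence $\lambda(f_i(x)) \le \lambda(x) + i$. So $a$ increases $s$ by one, and $b$ does not increase it.

We check that the action is $\Poly$-predictable. Let $y = (x,i)$ and $yu = (x',i')$, and put $R = s(y) + |u|$. The word $x'$ results from $x$ by applying at most $R$ functions $f_j$ with $j \le R$, and all intermediate words are shorter than $2^{2^R}$. By recomputing letters on demand, a fixed machine with read-only input $x$ can therefore answer the following questions in space $2^{O(R)}$, given $i$ and $u$:
\begin{itemize}
  \item For a numeral $p$ with at most $2^R$ bits: is the $p$-th letter of $x'$ a $0$? Is it a~$1$?
  \item For $k \le R$: is $s(yu) = k$?
\end{itemize}
Our program lists these numerals in increasing order, by squaring the list $0,1$ a total of $R$ times and removing leading zeros. It also lists the words $1^k$ with $k \le R$. It answers all questions in parallel by Lemma~\ref{lem:space}, with $r = O(R)$. Discarding the positions that do not exist in $x'$ gives $\tab(x')$. Finally, $i'$ is the number of trailing letters $a$ in $u$, plus $i$ if $u$ contains no $b$. So $\name{yu}$ is obtained in $O(R)$ rounds.

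Let $\rho'$, $T_a$ and $T_b$ be as in the proof of Lemma~\ref{lem:key}, and put $\rho(x) = \rho'(x,0)$. Then $T_b \circ T_a^j$ computes $f_j$ under $\rho$. A sequential transducer recovers $x$ by printing the letters of $\tab(x)$.

It remains to compute $\rho(x)$. Let $y = (x,0)$ and $\ell = \lambda(x)$. By~\eqref{eq:short}, the addresses $u$ have length $O(\ell)$, and the numbers $t(y,u)$ are $O(\ell)$. We run through all candidate pairs $(t,u)$ in the prescribed order and test whether $t = t(y,u)$. The name $\name{yu}$ is computable in space $2^{O(\ell)}$, and by~(F5) so is $J_t(yu)$. Since $2^{\ell} \le 2\log(|x|+4)$, the space is polylogarithmic.
\end{proof}

In particular, the codes have quasi-polynomial length and are computable in quasi-polynomial time.

\begin{theorem}\label{thm:locfin}
Every countable locally finite model is simulated by $\TFST$.
\end{theorem}

\begin{proof}
Enumerate the elements as $x_1,x_2,\dots$ and the functions as $f_1,f_2,\dots$, with repetitions if necessary. Let $f_0$ be the identity. Let $X_k$ be the closure of $\{x_1,\dots,x_k\}$ under $f_1,\dots,f_k$. These sets are finite and increasing. Let $k(x)$ be the least $k$ with $x \in X_k$.

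The letters $a,b$ act on $Y = \{(x,i) \mid 0 \le i \le k(x)\}$ by
\[
  (x,i)\,a = \bigl(x,\min(i+1,k(x))\bigr), \qquad (x,i)\,b = (f_i(x),0) .
\]
The sets $Y_k = \{(x,i) \in Y \mid x \in X_k\}$ are finite, and they are closed under both letters.

Number the elements of $Y$ so that every $Y_k$ is an initial segment. Consider the table whose row for $y$ contains the numbers of $ya$ and $yb$ in binary. Flag the last row of every $Y_k$. To obtain $\nu(y)$, put a mark in the row of $y$, and cut the table after the first flagged row at or after the mark. Let $s(y) = |\nu(y)|$. The map $\nu$ is injective, and neither letter increases $s$.

Given $(\nu(y),u,v)$, the equation $v = \nu(yu)$ can be checked in logarithmic space, by following $u$ through the table. By Lemma~\ref{lem:lin} a $\TFST$-program checks it in linearly many rounds. Enumerating all $v$ with $|v| \le s(y)$ and checking them in parallel, we find $\nu(yu)$ in $O(s(y) + |u|)$ rounds. So the action is $\TFST$-predictable.

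Take $\rho'$, $T_a$ and $T_b$ from Lemma~\ref{lem:key}, and put $\rho(x) = \rho'(x,0)$. If $k(x) \ge j$, then $(x,0)\,a^jb = (f_j(x),0)$. Thus $T_b \circ T_a^j$ maps $\rho(x)$ to $\rho(f_j(x))$ for all but finitely many $x$. The exceptions are corrected using~(F1).
\end{proof}

\begin{corollary}
Let $F$ be a countable set of functions on $\bits$ such that each $f \in F$ satisfies $|f(x)| \le |x|$ for almost all $x$. Then $(\bits,F) \lesssim \TFST$.
\end{corollary}

\begin{proof}
For large $m$, the set of words of length at most $m$ is closed under any given finite subset of $F$.
\end{proof}

\begin{theorem}\label{thm:fg}
Let $\M$ be a finitely generated model with word problem $W$.
\begin{enumerate}[(i)]
  \item $\M \lesssim \TFST$ if and only if $W \in \LIN$.
  \item $\M \lesssim \Poly$ if and only if $W \in \ESPACE$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that an $\N$-program decides $W$ in $O(n)$ rounds. In case~(i) this is the hypothesis. In case~(ii) it follows from Lemma~\ref{lem:space}, with $x$ empty, $v$ the given instance and $r = O(n)$.

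Let $\nu(x)$ be the length-lexicographically least term with value $x$, and let $s(x) = |\nu(x)|$. Then $s(xa) \le s(x) + 1$. Given $\name{x}$ and $u$, enumerate the terms of length at most $s(x) + |u|$ in length-lexicographic order. Test in parallel which of them have the same value as $\nu(x)u$, and keep the first. This yields $\name{xu}$ in $O(s(x)+|u|)$ rounds. By Lemma~\ref{lem:key} we have $\M \lesssim \N$.

Conversely, suppose that $\M \lesssim \N$ via $\rho$, with transducers $T_a$. The code of the value of a term $g a_1 \cdots a_k$ is $T_{a_k}(\cdots T_{a_1}(\rho(g)) \cdots)$. Two terms have the same value if and only if these codes are equal.

For $\N = \TFST$, a program computes both codes in $O(n)$ rounds, consuming one letter of a term at a time. Two-way transducers have linear growth, so the codes have length $2^{O(n)}$, and comparing them takes $O(n)$ more rounds. For $\N = \Poly$, the codes can be compared letter by letter in space $2^{O(n)}$ by~(F5).
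\end{proof}

\section{Consequences for Comparing Models of Computation}

After Theorem~\ref{thm:locfin} one might expect that encodings also erase the difference between one-way and two-way transducers. We show that they do not.

For a sequential transducer $T$, let $o_T(p)$ be the output printed while reading $p$ from the initial state, without the final word. Let $T_q(z)$ be the whole output on $z$ when $T$ is started in state $q$. If $p$ leads to $q$, then $T(pz) = o_T(p)\,T_q(z)$.

\begin{lemma}\label{lem:lead}
For every sequential transducer $S$ there is a number $B$ such that $|o_S(p)| \le |p| + B$ whenever $p$ is a prefix of a word $w$ with $S(w) = w$.
\end{lemma}

\begin{proof}
Both $p$ and $o_S(p)$ are prefixes of $w$. If $o_S(p) = pe$ with $e \ne \varepsilon$, and $p$ leads to state $q$, call $(q,e)$ the \emph{lead} at $p$. The next input letter is the first letter of $e$. Hence the lead at $p$ determines whether the next prefix has a lead, and what it is.

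Consider a maximal sequence of consecutive prefixes with leads. The empty prefix has no lead. So the first lead of the sequence is created by one transition, and there are finitely many possibilities for it, independently of $w$. The sequence ends before $w$, since $w$ has no lead. As the first lead determines all later ones, only finitely many leads occur over all fixed points $w$.
\end{proof}

Let $\mathcal{I}$ be the disjoint union of all structures $(\{1,\dots,N\},f_1,f_2,f_3)$, where $N$ is even and the $f_i$ are involutions without fixed points. This is a countable locally finite model with three functions.

\begin{theorem}\label{thm:oneway}
The model $\mathcal{I}$ is not simulated by $\FST$.
\end{theorem}

\begin{proof}
Suppose that sequential transducers $T^1,T^2,T^3$ simulate $\mathcal{I}$. We will deduce that there are too few triples of involutions. Fix a triple on $N$ points, and let $W \subseteq \bits$ be the set of codes of these points. Each $T^i$ restricts to an involution of $W$.

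\emph{A partition by suffixes.} Let $t = \lceil \sqrt N \rceil$. As long as at least $t$ words of $W$ remain, choose a longest word that is a suffix of at least $t$ remaining words, and remove all words with this suffix. By maximality, at most $1 + 2(t-1)$ words are removed. Let $Z$ consist of $\varepsilon$ and the chosen words.

For any word $w$, let $z(w)$ be its longest suffix in $Z$. The lengths of the chosen words do not increase, so a word $w \in W$ that gets removed is removed when $z(w)$ is chosen. The leftover words have $z(w) = \varepsilon$. Thus $z$ partitions $W$ into classes of size at most $2t$, and $|Z| \le k$, where $k = \lfloor \sqrt N \rfloor + 1$.

\emph{Few pairs of classes are adjacent.} Let $T$ be one of the three transducers, with state set $Q$. The product construction gives a sequential transducer $S$ for $T \circ T$ with $o_S(p) = o_T(o_T(p))$. It fixes every word in $W$. Let $B$ be the bound of Lemma~\ref{lem:lead} for $S$.

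Take $w \in W$ and $w' = T(w)$. Write $w = p\,z(w)$ and $w' = p'\,z(w')$. Let $q$ and $q'$ be the states of $T$ after $p$ and $p'$. Both $o_T(p)$ and $p'$ are prefixes of $w'$, so there are two cases.
\begin{itemize}
  \item The word $o_T(p)$ is a prefix of $p'$. Then $T_q(z(w))$ is a suffix of $w'$ that is at least as long as $z(w')$. Hence
  \[
    z(w') = z\bigl(T_q(z(w))\bigr).
  \]
  \item The word $p'$ is a prefix of $o_T(p)$. Then $|o_T(p')| \le |o_S(p)| \le |p| + B$. So $T_{q'}(z(w'))$ is a suffix of $w$ of length at least $|z(w)| - B$. For some word $e$ with $|e| \le B$ we get
  \[
    z(w) = z\bigl(e\,T_{q'}(z(w'))\bigr).
  \]
\end{itemize}
In either case the pair $(z(w),z(w'))$ is determined by one of its members, a state, and possibly $e$. So at most $2^{B+1}|Q|\,k$ pairs occur. This is $O(k)$, with a constant that does not depend on the triple.

\emph{Counting.} Every triple on $\{1,\dots,N\}$ can therefore be described as follows. Assign the points to $k$ classes of size at most $2t$, in at most $k^N = 2^{O(N)} N^{N/2}$ ways. For each involution choose $O(k)$ pairs of classes, in at most $2^{k^2} = 2^{O(N)}$ ways. These allow at most $E = O(kt^2) = O(N^{3/2})$ pairs of points. Choose the $N/2$ transpositions of the involution among them, in at most
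\[
  \frac{E^{N/2}}{(N/2)!} \;\le\; 2^{O(N)} N^{N/4}
\]
ways. Altogether there are at most $2^{O(N)} N^{5N/4}$ triples. But their actual number is
\[
  \bigl(1 \cdot 3 \cdots (N-1)\bigr)^3 \;\ge\; \bigl((N/2)!\bigr)^3 \;\ge\; 2^{-O(N)} N^{3N/2} .
\]
For large $N$ this is a contradiction.
\end{proof}

\begin{corollary}\label{cor:hierarchy}
$\FST \prec \TFST \prec \Poly \sim \FL$.
\end{corollary}

\begin{proof}
The inclusions give simulations from left to right, and Theorem~\ref{thm:logspace} gives $\FL \lesssim \Poly$. By Theorems~\ref{thm:locfin} and~\ref{thm:oneway}, the model $\mathcal{I}$ is simulated by $\TFST$ but not by $\FST$. By transitivity, $\TFST \not\lesssim \FST$.

By the space hierarchy theorem there is a binary language $K$ in $\ESPACE$ but not in $\DSPACE(n)$. Consider the model on $\bits$ with the functions $x \mapsto x0$, $x \mapsto x1$ and the characteristic function of $K$. It is finitely generated, and its word problem is in $\ESPACE$ but not in $\DSPACE(n)$. By Theorem~\ref{thm:fg} and Lemma~\ref{lem:lin}, it is simulated by $\Poly$ but not by $\TFST$.
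\end{proof}

The main technical step in~\cite{EGH} turns injective encodings into bijective ones. For functions there is no such step, even with a weaker aim. An encoding is \emph{decent}~\cite{Bok} if the simulating model contains a function $g$ whose image, and whose set of fixed points, is the set of codes. A bijective encoding is decent with respect to $\Poly$, by taking the identity for $g$.

\begin{proposition}\label{prop:limits}\leavevmode
\begin{enumerate}[(i)]
  \item Some countable locally finite model is not simulated by $\Poly$ via any decent encoding.
  \item An encoding via which $\Poly$ simulates $\FL$ is neither decent nor in $\FL$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) There are uncountably many isomorphism types of permutations of $\nat$ with finite cycles. Under a decent encoding, the type is determined by two polyregular functions, namely $g$ and the function that simulates the permutation. There are only countably many such pairs.

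(ii) Let $\rho$ be such an encoding. Let $H$ be the set of words $1^e0x$ such that the $e$-th Turing machine halts on the empty tape and a fixed universal machine verifies this in space $\log(|x|+2)$. Then $H$ is decidable in logarithmic space. Let $T_H$, $T_0$ and $T_1$ simulate its characteristic function and the maps $x \mapsto 0x$ and $x \mapsto 1x$. If $g$ witnesses that $\rho$ is decent, then the $e$-th machine halts if and only if $\rho(1)$ has a nonempty preimage under $T_H \circ T_1^e \circ T_0 \circ g$. By~(F2) this would decide the halting problem.

The last claim uses the diagonal argument of~\cite{EGH}. Let $K$ be the set of words $x$ that describe a deterministic finite automaton rejecting $\rho(x)$. If $\rho \in \FL$, then $K$ is decidable in logarithmic space. By~(F2), some automaton accepts $\rho(x)$ exactly when $x \in K$. A description $x$ of this automaton is in $K$ if and only if it is not.
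\end{proof}

\section{Consequences for Numbers and Groups}

A \emph{number representation} is an encoding of $\nat$. By~\cite{EGH}, any countably many sets of numbers become recognizable in a suitable representation. The next corollary is a counterpart for functions.

\begin{corollary}
In each of the following cases there is a number representation in which all the functions are computed by two-way transducers:
\begin{enumerate}[(i)]
  \item countably many functions $f$, each satisfying $f(n) \le n$ for almost all $n$;
  \item the successor together with finitely many functions $f$ that satisfy $f(n) \le n + O(1)$ and are computable in polynomial space on binary numerals.
\end{enumerate}
\end{corollary}

\begin{proof}
The first model is locally finite, so Theorem~\ref{thm:locfin} applies. The second is generated by $0$. The subterms of a term of length $n$ have values $O(n)$, so the term can be evaluated in space $\log^{O(1)} n$. Apply Lemma~\ref{lem:lin} and Theorem~\ref{thm:fg}.
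\end{proof}

For example, there is one representation in which the successor, Euler's totient, the least prime factor and the prime-counting function are all finite-state.

For a group $G$, the model of interest consists of the right multiplications by generators. An encoding of $G$ is then a choice of normal forms.

\begin{corollary}\leavevmode
\begin{enumerate}[(i)]
  \item A finitely generated group has normal forms on which two-way transducers multiply by the generators if and only if its word problem is in $\LIN$. This holds for every finitely generated linear group.
  \item It has normal forms on which these multiplications are polyregular if and only if its word problem is in $\ESPACE$.
  \item Every countable residually finite group acts faithfully on some language by two-way transducers.
\end{enumerate}
\end{corollary}

\begin{proof}
A two-way transducer turns the question $u = v$ into the question $uv^{-1} = 1$, so the word problem of the model is equivalent to that of the group. The equivalences in~(i) and~(ii) now follow from Theorem~\ref{thm:fg}. Finitely generated linear groups over a field have their word problem in logarithmic space~\cite{LZ,Sim}, hence in $\LIN$. For~(iii), let the group act on the disjoint union of countably many finite quotients that separate its elements, and apply Theorem~\ref{thm:locfin}.
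\end{proof}

The normal forms in~(i) can be exponentially long and need not form a regular language. In both respects they differ from Cayley automatic ones.

\section{Conclusion and Further Questions}

We can now answer the three questions of the introduction.
\begin{enumerate}[(A)]
  \item The anomaly of~\cite{EGH} extends from decision problems to all countable locally finite models, provided that the transducers are two-way (Theorems~\ref{thm:locfin} and~\ref{thm:oneway}).
  \item Polyregular functions simulate all of logarithmic space. Requiring encodings to be computable, even in polylogarithmic space, does not prevent this (Theorem~\ref{thm:logspace}). Requiring them to be decent, or computable in logarithmic space, does (Proposition~\ref{prop:limits}).
  \item The separations between one-way, two-way and pebble transducers hold under all encodings (Corollary~\ref{cor:hierarchy}).
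\end{enumerate}
For finitely generated models, simulation by two-way or pebble transducers depends only on the complexity of the word problem (Theorem~\ref{thm:fg}).

The following questions remain open.
\begin{itemize}
  \item We have not identified $\LIN$ with a classical complexity class. Is it equal to $\ATIME(n)$, or to $\DSPACE(n)$?
  \item Rational functions lie between $\FST$ and $\TFST$. Do they simulate every countable locally finite model?
  \item Can the encoding in Theorem~\ref{thm:logspace} be computable in polynomial time?
\end{itemize}

\end{document}
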